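\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}_{\rm PKS}}
\newcommand{\HH}{\mathcal{H}_\lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vr}{\varrho_\lambda}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{{\sc Gaussian averages and a short proof of convergence\\
for the critical mass Patlak-Keller-Segel model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
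We give a short proof of the existence, regularity and convergence theorems of
Blanchet, Carlen and Carrillo for the Patlak-Keller-Segel equation with mass
$8\pi$ and finite relative entropy $\HH$. A spatial cut-off shows that the local
mild solution dissipates $\HH$. This keeps a fixed amount of mass outside every
disc of radius two. Inserted into Wei's monotonicity formula, that mass gives the
bound $\|\rho(t)\|_\infty\le C\max\{1,1/t\}$, with $C$ depending only on $\lambda$
and $\HH[\rho_0]$. Convergence then follows from the cases of equality in a sharp
Gagliardo-Nirenberg-Sobolev inequality and from Duhamel's formula. The argument
needs no optimal transport, rearrangement, differential Harnack estimate or
logarithmic Hardy-Littlewood-Sobolev inequality. One clause of the original
existence theorem is false as printed; we show this and prove its corrected form.
\end{abstract}

\medskip
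\centerline{Mathematics subject classification numbers: 35B40, 35K55, 92C17}

\section{Introduction}

\subsection{The PKS system at critical mass}

The Patlak-Keller-Segel (PKS) system describes cells in the plane that diffuse
while climbing the gradient of a chemical which they produce. It reads
\begin{equation}\label{pks}
\partial_t\rho=\dv(\nabla\rho-\rho\nabla c),\qquad \nabla c=\nabla G*\rho,
\qquad G(x)=-\frac1{2\pi}\log|x| .
\end{equation}
A {\em density} is a non-negative function in $L^1(\R^2)$, and its {\em mass} is
its integral. Spatial integrals are over $\R^2$ unless a domain is shown, and
$\|\cdot\|_p$ is the norm of $L^p(\R^2)$.

Diffusion and attraction balance at mass $8\pi$, see \cite{BDP,Wei}. At this mass
the densities
$$
\vr(x)=\frac{8\lambda}{(\lambda+|x|^2)^2},\qquad\lambda>0,
$$
and their translates are stationary, while solutions with finite second moment
collapse in infinite time \cite{BCM}. The classical Lyapunov functional of the
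system is the free energy
$$
\F[\rho]=\int\rho\log\rho\dd x+\frac1{4\pi}\iint\rho(x)\log|x-y|\,\rho(y)\dd x\dd y .
$$
If $\rho\log\rho$ and $\rho\log(e+|x|^2)$ are integrable, both integrals converge
absolutely. (Near the diagonal use Young's inequality
$-\rho(y)\log|x-y|\le\rho(y)\log_+\rho(y)+|x-y|^{-1}$.) For other densities we put
$\F[\rho]=\infty$.

\subsection{The relative entropy and its dissipation}

Blanchet, Carlen and Carrillo \cite{BCC} discovered a second Lyapunov functional
at mass $8\pi$. With $V=\vr^{-1/2}=(\lambda+|x|^2)/\sqrt{8\lambda}$, it is
\begin{equation}\label{defH}
\HH[\rho]=\int\big(\sqrt\rho-\sqrt{\vr}\big)^2\,V\dd x
=\int\big(V\rho-2\sqrt\rho+\sqrt{\vr}\big)\dd x .
\end{equation}
Its dissipation is
$$
\D[\rho]=8\int|\nabla\rho^{1/4}|^2\dd x-\int\rho^{3/2}\dd x ,
$$
taken to be $\infty$ if $\nabla\rho^{1/4}\notin L^2$. As in \cite{BCC}, the sign
of $\D$ comes from a theorem of Del Pino and Dolbeault \cite{DD}. This is the only
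result beyond textbook analysis that we use without proof.

\begin{lm}[Sharp Gagliardo-Nirenberg-Sobolev inequality \cite{DD}]\label{gns}
If $f\in L^4(\R^2)$ and $\nabla f\in L^2(\R^2)$, then
$\pi\|f\|_6^6\le\|\nabla f\|_2^2\,\|f\|_4^4$. Equality holds exactly for the
multiples of translates of $\varrho_\mu^{1/4}$, $\mu>0$.
\end{lm}

Taking $f=\rho^{1/4}$ shows that $\D[\rho]\ge0$ at mass $8\pi$, with equality only
for translates of the $\varrho_\mu$.

\subsection{The main results}

For a smooth function $\psi$ with bounded Hessian, put
$$
Q_\psi[\rho]=\int\Delta\psi\,\rho\dd x-\frac1{4\pi}\iint
\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y)\dd x\dd y .
$$
We use the notion of solution of \cite[Definition 1.5]{BCC}.

\begin{defi}[Weak and properly dissipative solutions]
A {\em weak solution} with datum $\rho_0$ is a curve of densities $\rho(t)$ of
constant mass, with $\rho(0)=\rho_0$, which is continuous when tested against
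bounded Lipschitz functions and satisfies
\begin{equation}\label{weak}
\int\psi\,(\rho(t)-\rho(s))\dd x=\int_s^tQ_\psi[\rho(\tau)]\dd\tau
\qquad\text{for }0\le s<t,\quad\psi\in C_c^\infty(\R^2).
\end{equation}
It is {\em properly dissipative} if it is defined on $[0,\infty)$, has mass
$8\pi$, and
\begin{equation}\label{eed}
\HH[\rho(T)]+\int_0^T\D[\rho(t)]\dd t\le\HH[\rho_0]<\infty\qquad\text{for all }T>0 .
\end{equation}
\end{defi}

\begin{thm}[Existence and regularity]\label{main}
Let $\rho_0$ be a density of mass $8\pi$ with $\HH[\rho_0]<\infty$. Then
\eqref{pks} has a properly dissipative weak solution $\rho\in C([0,\infty);L^1)$
with datum $\rho_0$. It is classical for $t>0$ and satisfies \eqref{eed} with
equality. Moreover, with $C$ depending only on $\lambda$ and $\HH[\rho_0]$:
\begin{itemize}
\item[{\rm(i)}] $\|\rho(t)\|_p\le C\max\{1,1/t\}^{1-1/p}$ for all $t>0$ and
$1\le p\le\infty$.
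\item[{\rm(ii)}] For all $T>0$,
$$
8\int_0^T\!\!\int|\nabla\rho^{1/4}|^2\dd x\dd t
\le\HH[\rho_0]+\int_0^T\!\!\int\rho^{3/2}\dd x\dd t
\le\HH[\rho_0]+C(\sqrt T+T).
$$
\item[{\rm(iii)}] $\F[\rho(t)]$ is finite for $t>0$, and
$\F[\rho(t)]\le\F[\rho(s)]$ whenever $0\le s<t$.
\end{itemize}
\end{thm}

\begin{thm}[Basins of attraction]\label{basin}
Let $\rho$ be any properly dissipative weak solution such that
$\sup_{t\ge1}\|\rho(t)\|_2<\infty$, and let $x_0=\frac1{8\pi}\int x\rho_0\dd x$.
Then
$$
\lim_{t\to\infty}\|\rho(t)-\vr(\cdot-x_0)\|_1=0\qquad\text{and}\qquad
\lim_{t\to\infty}\F[\rho(t)]=\F[\vr].
$$
\end{thm}

These are Theorems 1.6 and 1.7 of \cite{BCC}, where $x_0=0$ is a standing
normalization. Our hypotheses are somewhat weaker: $\F[\rho_0]$ need not be
finite, and Theorem~\ref{basin} does not assume that $\F$ decreases. In one place
the statement has to differ from the original.

\begin{remark}[A correction]
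Item (1.6.2) of \cite[Theorem 1.6]{BCC} asserts that
$\int_0^\infty\!\int|\nabla\rho^{1/4}|^2\dd x\dd t\le\HH[\rho_0]$. This is false.
If $\rho_0=\vr$, then \eqref{eed} forces $\rho(t)=\vr$, so the left side is
infinite and the right side is zero. The quantity bounded by $\HH[\rho_0]$ is
$\int_0^\infty\D[\rho(t)]\dd t$. Item (ii) is the corresponding gradient estimate,
and the same example shows that its linear growth in $T$ is optimal.
\end{remark}

\subsection{From thick tails to a pointwise bound}

The guiding idea of \cite{BCC} is that $\HH$ forces thick tails, and that thick
tails prevent concentration. We need only a crude form of the first assertion,
which can be read off from \eqref{defH}.

\begin{lm}[Tail bounds]\label{tails}
Given $\lambda>0$ and $h\ge0$, there are $C,a>0$ such that every density with
$\HH[\rho]\le h$ satisfies $\int|x|^{3/2}\rho\dd x\le C$ and
\begin{equation}\label{thick}
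\int_{|y-z|\ge2}\rho(y)\dd y\ge a\qquad\text{for all }z\in\R^2 .
\end{equation}
\end{lm}

\begin{pf}
The moment bound follows from $\rho\le2\vr+2(\sqrt\rho-\sqrt{\vr})^2$, because
$|x|^{3/2}\vr$ is integrable and $|x|^{3/2}/V$ is bounded. Next, the integrand of
\eqref{defH} is non-negative and at least $\sqrt{\vr}-2\sqrt\rho$. Integrating it
over $\{|y|\le R,\ |y-z|\ge2\}$ and using the Cauchy-Schwarz inequality,
$$
h\ge\bigg[\int_{|y|\le R}\sqrt{\vr}\dd y-4\pi\sqrt{8/\lambda}\bigg]
-2\sqrt\pi\,R\bigg(\int_{|y-z|\ge2}\rho\dd y\bigg)^{1/2}.
$$
Since $\sqrt{\vr}\notin L^1$, the bracket equals $h+1$ for some $R=R(\lambda,h)$.
Take $a=1/(4\pi R^2)$.
\end{pf}

Our main simplification is that \eqref{thick} leads directly to a pointwise bound.

\begin{thm}[Concentration control in $L^\infty$]\label{sup}
Let $\rho\in C([0,T];L^1)$ be a weak solution of mass $8\pi$ for which
$t\|\rho(t)\|_\infty$ is bounded on $(0,T]$. Suppose that every $\rho(t)$
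satisfies \eqref{thick} with the same $a>0$. Then, with a universal constant $C$,
$$
\|\rho(t)\|_\infty\le e^{C/a}\max\{1,1/t\}\qquad\text{for }0<t\le T .
$$
\end{thm}

The mechanism is as follows. At critical mass, the mass seen through a shrinking
backward Gaussian can only decrease. The mass lying far from the center makes it
decrease like a power of the scale. A tall peak, on the other hand, would carry a
definite amount of mass at a very small scale.

\subsection{Earlier proofs and related results}

The solutions of \cite{BCC} are limits of a variational scheme in the Wasserstein
metric, with a regularization that changes at each step. That proof requires the
displacement convexity of $\HH$, a Talagrand inequality, concentration control for
both $\F$ and $\D$, discrete $L^p$ estimates, strong space-time compactness, and a
stability property of the logarithmic Hardy-Littlewood-Sobolev inequality. None of
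these appears below. We do keep from \cite{BCC} the formal computation of the
dissipation, the role of the tails, and the way the limit is identified.

The closest earlier work is that of L\'opez-G\'omez, Nagai and Yamada \cite{LNY};
see \cite{NY} for further boundedness results and \cite{BC} for a recent account
of the literature. They already dispense with the variational scheme and study
$\HH$ along mild solutions, and the credit for that approach is theirs. They
obtain boundedness by means of decreasing rearrangements. More recently Elbar,
Fern\'andez-Jim\'enez and Santambrogio \cite{EFS} proved
$\|\rho(t)\|_\infty\le C(1+1/t)$ when $\F[\rho_0]$ and $\HH[\rho_0]$ are both
finite, using a Li-Yau estimate and an analysis of subsolutions of the Liouville
equation. In the present proof Theorem~\ref{sup}, which takes one page of
calculus, replaces these methods.

The Gaussian computation \eqref{wei} below is due to Wei \cite{Wei}, who used it
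to prove global existence for all densities of mass at most $8\pi$. Backward heat
kernels also appear in the study of subcritical masses in \cite{HY}. By
\cite{BCM}, no bound uniform in time can hold in Wei's generality. What we add is
that \eqref{thick} turns his formula into a linear differential inequality, after
which one application of Duhamel's formula gives the uniform bound. We derive the
formula here and do not use Wei's existence theorem. The same Duhamel estimate,
read in $L^1$, gives convergence along all times without any use of the free
energy. Rates of convergence, which we do not discuss, are in \cite{CF,Car}.

\subsection{Outline of the paper}

Section 2 collects standard facts on weak and mild solutions. Theorem~\ref{sup} is
proved in Section 3. Section 4 derives the dissipation of $\HH$ and of $\F$ from
one cut-off identity. Section 5 proves Theorems~\ref{main} and \ref{basin}. The
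Appendix recalls the fixed point argument for local existence.

\section{Weak and mild solutions of the PKS system}

We shall use the estimates
\begin{equation}\label{drift}
\|\nabla G*u\|_4\le C\|u\|_{4/3},\qquad
\|\nabla G*u\|_\infty\le C\|u\|_1^{1/2}\|u\|_\infty^{1/2}.
\end{equation}
The first is the classical Hardy-Littlewood-Sobolev inequality. The second follows
by splitting the kernel at the radius $(\|u\|_1/\|u\|_\infty)^{1/2}$. Fix a
radially non-increasing $\chi\in C_c^\infty(\R^2)$ equal to $1$ on the unit disc,
and let $\chi_R(x)=\chi(x/R)$ for $R\ge1$. Then $\chi_R\uparrow1$ as $R\to\infty$.

\subsection{Consequences of the weak formulation}

Let $\rho$ be a weak solution of mass at most $8\pi$, so that
$|Q_\psi[\rho]|\le C\|D^2\psi\|_\infty$. If $\psi$ is smooth with bounded Hessian,
the Hessians of $\chi_R\psi$ are bounded uniformly in $R$. Dominated convergence
in \eqref{weak} gives
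\begin{equation}\label{weak2}
\lim_{R\to\infty}\int\chi_R\,\psi\,(\rho(t)-\rho(s))\dd x
=\int_s^tQ_\psi[\rho(\tau)]\dd\tau .
\end{equation}
The choice $\psi=\langle x\rangle:=\sqrt{1+|x|^2}$ yields
\begin{equation}\label{mom}
\int\langle x\rangle\rho(t)\dd x\le\int\langle x\rangle\rho_0\dd x+Ct .
\end{equation}
When this is finite, linear $\psi$ show that the center of mass is conserved. At
mass $M$ we have $Q_{|x|^2}=4M-M^2/(2\pi)$, and hence
\begin{equation}\label{virial}
\lim_{R\to\infty}\int\chi_R\,V\,(\rho(t)-\rho_0)\dd x=0\qquad\text{if }M=8\pi .
\end{equation}
No second moment is needed for this.

If $\tau\mapsto\psi(\tau)$ is a $C^1$ curve of Schwartz functions, summing
\eqref{weak2} over fine partitions of $[s,t]$ gives
\begin{equation}\label{weak3}
\Big[\int\psi\rho\dd x\Big]_s^t
=\int_s^t\Big(\int\partial_\tau\psi\,\rho\dd x+Q_\psi[\rho]\Big)\dd\tau .
\end{equation}
Suppose that $\|\rho\|_{4/3}$ is bounded on $[s,t]$. Then $\|\rho\nabla c\|_1$ is
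bounded by \eqref{drift}, and undoing the symmetrization gives
$Q_\psi[\rho]=\int(\Delta\psi+\nabla\psi\cdot\nabla c)\rho\dd x$. With
$\psi=e^{(t-\tau)\Delta}\phi$ and $\phi\in C_c^\infty$, \eqref{weak3} becomes
Duhamel's formula
$$
\rho(t)=e^{(t-s)\Delta}\rho(s)-\int_s^t\dv e^{(t-\tau)\Delta}(\rho\nabla c)(\tau)\dd\tau .
$$
The gradient of the heat kernel at time $t$ has $L^1$ norm $Ct^{-1/2}$, so
\begin{equation}\label{duh}
\|\rho(t)-e^{(t-s)\Delta}\rho(s)\|_p\le C\sqrt{t-s}\ \sup_{[s,t]}\|\rho\nabla c\|_p,
\qquad1\le p\le\infty .
\end{equation}

\subsection{Local solutions}

The following local theory is standard, see \cite{Nag,Wei}. It holds for every
mass and makes no use of the structure of the critical case. A proof is given in
the Appendix.

\begin{prop}[Mild solutions]\label{local}
Each non-zero density $\rho_0$ determines a time $T_*\in(0,\infty]$ and a weak
solution $\rho\in C([0,T_*);L^1)$, called the mild solution, with these
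properties.
\begin{itemize}
\item[{\rm(a)}] For $t>0$ it is a positive classical solution, and
$t\|\rho(t)\|_\infty$ is bounded on $(0,T]$ for each $T<T_*$.
\item[{\rm(b)}] If $T_*<\infty$, then $\|\rho(t)\|_\infty$ is unbounded as
$t\uparrow T_*$.
\item[{\rm(c)}] If $\rho_0\in L^{4/3}$, then $\|\rho(t)\|_{4/3}$ stays bounded as
$t\downarrow0$.
\item[{\rm(d)}] If densities $\rho_{0,n}$ tend to $\rho_0$ in $L^1$, there is
$T>0$ such that their mild solutions $\rho_n$ exist on $[0,T]$ for large $n$, and
$\rho_n(t)\to\rho(t)$ in $L^1\cap L^\infty$ for each $t\in(0,T]$.
\end{itemize}
\end{prop}

\section{Proof of the concentration control theorem}

In this section $\rho$ is as in Theorem~\ref{sup}, and $\alpha=a/(48\pi)$. Since
$a\le8\pi$, we have $\alpha\le1/6$.

\subsection{Decay of Gaussian averages}

\begin{lm}[Power decay]\label{gauss}
Let $0<t\le T$, $\ell=\min\{t,1\}$ and $z\in\R^2$. For $0<s\le\ell$,
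$$
m(s):=\int e^{-|x-z|^2/4s}\rho(t-s,x)\dd x\le16\pi\,(s/\ell)^\alpha .
$$
\end{lm}

\begin{pf}
The hypotheses are translation invariant, so let $z=0$. Write
$\psi=e^{-|x|^2/4s}$ and $\rho=\rho(t-s)$. Since
$\partial_s\psi=\Delta\psi+\psi/s$ and $\nabla\psi=-x\psi/(2s)$, formula
\eqref{weak3} gives
$$
s\,m'(s)=m(s)-\frac1{8\pi}\iint
\frac{(x\psi(x)-y\psi(y))\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y)\dd x\dd y .
$$
Now insert
$$
x\psi(x)-y\psi(y)=\tfrac12\big(\psi(x)+\psi(y)\big)(x-y)
+\tfrac12\big(\psi(x)-\psi(y)\big)(x+y).
$$
Because the mass is $8\pi$, the contribution of the first term cancels $m(s)$.
What remains is
\begin{equation}\label{wei}
s\,m'(s)=\frac1{16\pi}\iint\big(\psi(x)-\psi(y)\big)\,
\frac{|y|^2-|x|^2}{|x-y|^2}\,\rho(x)\rho(y)\dd x\dd y .
\end{equation}
The integrand is non-negative, as $\psi$ is radially decreasing. We keep only the
region $|x|\le1$, $|y|\ge2$, where
$$
\frac{|y|^2-|x|^2}{|x-y|^2}\ge\frac{|y|-|x|}{|y|+|x|}\ge\frac13
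\qquad\text{and}\qquad\psi(x)-\psi(y)\ge\psi(x)-e^{-1/4s}\ge0 .
$$
By \eqref{thick},
$$
s\,m'(s)\ge\alpha\int_{|x|\le1}\big(\psi-e^{-1/4s}\big)\rho\dd x
\ge\alpha\int\big(\psi-e^{-1/4s}\big)\rho\dd x\ge\alpha\big(m(s)-32\pi s\big),
$$
where the last step uses $e^{-1/4s}\le4s$. As $\alpha\le1/5$, the function
$u(s)=m(s)+8\pi s$ satisfies $su'\ge\alpha u$. Therefore
$u(s)\le(s/\ell)^\alpha u(\ell)$, and $u(\ell)\le16\pi$.
\end{pf}

\subsection{From Gaussian averages to the supremum}

\begin{pf}[Proof of Theorem~\ref{sup}]
Let $N=\sup_{0<t\le T}\min\{t,1\}\|\rho(t)\|_\infty$. It is finite by hypothesis,
and we may assume $N\ge1$. Take $t\in(0,T]$, $\ell=\min\{t,1\}$ and
$s=\theta\ell$ with $0<\theta\le1/2$. Lemma~\ref{gauss} says that
$$
\|e^{s\Delta}\rho(t-s)\|_\infty\le\frac{16\pi\theta^\alpha}{4\pi s}
=\frac{4\theta^{\alpha-1}}{\ell}.
$$
On $[t-s,t]$ we have $\|\rho\|_\infty\le2N/\ell$, and so
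$\|\rho\nabla c\|_\infty\le C(N/\ell)^{3/2}$ by \eqref{drift}. Apply \eqref{duh}
on this interval with $p=\infty$, multiply by $\ell$, and take the supremum over
$t$. With a universal $K\ge1$ we get
$$
N\le4\theta^{\alpha-1}+K\theta^{1/2}N^{3/2}.
$$
For $\theta=1/(4K^2N)$ the last term is $N/2$. Hence $N\le32K^2N^{1-\alpha}$, that
is, $N\le(32K^2)^{48\pi/a}$.
\end{pf}

\section{Dissipation of the two Lyapunov functionals}

Let $\rho$ be a mild solution of mass at most $8\pi$, and let $0<s<t<T_*$. In this
section constants may depend on $\rho$ and $t$, but not on $R$. For $\beta$ smooth
on $(0,\infty)$, the chain rule and $-\Delta c=\rho$ give
$$
\partial_t\beta(\rho)=\Delta\beta(\rho)-\dv(\beta(\rho)\nabla c)
+\rho^2\beta'(\rho)-\rho\beta(\rho)-\beta''(\rho)|\nabla\rho|^2 .
$$
Integrating against $\chi_R$, we find
\begin{equation}\label{cut}
\Big[\int\chi_R\,\beta(\rho)\dd x\Big]_s^t
=\int_s^t\!\!\int\chi_R\Big(\rho^2\beta'(\rho)-\rho\beta(\rho)
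-\beta''(\rho)|\nabla\rho|^2\Big)\dd x\dd\tau+E_R ,
\end{equation}
where $E_R=\int_s^t\!\int\beta(\rho)(\Delta\chi_R+\nabla\chi_R\cdot\nabla c)\dd x\dd\tau$.
We have $\|\Delta\chi_R\|_2=CR^{-1}$ and $\|\nabla\chi_R\|_4=CR^{-1/2}$. Also
$\|\nabla c(\tau)\|_4\le C\tau^{-1/4}$, by \eqref{drift} and
Proposition~\ref{local}(a). H\"older's inequality gives, with $C$ independent
of $s$,
\begin{equation}\label{err}
|E_R|\le CR^{-1/2}\sup_{[s,t]}\|\beta(\rho)\|_2 .
\end{equation}

\subsection{The relative entropy}

\begin{lm}[Entropy identity]\label{entropy}
If $\rho_0$ has mass $8\pi$ and $\HH[\rho_0]<\infty$, then for $0<t<T_*$,
$$
\HH[\rho(t)]+8\int_0^t\!\!\int|\nabla\rho^{1/4}|^2\dd x\dd\tau
=\HH[\rho_0]+\int_0^t\!\!\int\rho^{3/2}\dd x\dd\tau<\infty .
$$
\end{lm}

\begin{pf}
The right side is finite because $\int\rho(\tau)^{3/2}\dd x\le C\tau^{-1/2}$. Take
$\beta(r)=-2\sqrt r$. The expression in large parentheses in \eqref{cut} is then
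$\rho^{3/2}-8|\nabla\rho^{1/4}|^2$, and $\|\beta(\rho)\|_2^2=32\pi$. We may let
$s\to0$, since $\sqrt\rho$ is continuous in time with values in $L^2$. Let $\HH^R$
denote \eqref{defH} with the factor $\chi_R$ inserted in the integral. Adding
$\int\chi_RV(\rho(t)-\rho_0)\dd x$ to both sides of \eqref{cut}, we obtain
\begin{align*}
\HH^R[\rho(t)]+8\int_0^t\!\!\int\chi_R|\nabla\rho^{1/4}|^2\dd x\dd\tau
={}&\HH^R[\rho_0]+\int_0^t\!\!\int\chi_R\,\rho^{3/2}\dd x\dd\tau\\
&+\int\chi_RV(\rho(t)-\rho_0)\dd x+E_R .
\end{align*}
As $R\to\infty$, the second line tends to zero by \eqref{virial} and \eqref{err}.
Monotone convergence applies to each of the other four terms.
\end{pf}

\subsection{The free energy}

This subsection serves only those assertions of the main theorems that mention
$\F$.

\begin{lm}[Continuity of $\F$]\label{cont}
Let $\rho_n\to\sigma$ in $L^1$ be densities with $\|\rho_n\|_{4/3}$ and
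$\int|x|\rho_n\dd x$ bounded. Then $\F[\rho_n]$ and $\F[\sigma]$ are finite, and
$\F[\rho_n]\to\F[\sigma]$.
\end{lm}

\begin{pf}
By Fatou's lemma and interpolation, $\rho_n\to\sigma$ in
$X=L^{5/4}\cap L^1(\langle x\rangle^{3/4}\dd x)$. So every subsequence has a
further subsequence that converges almost everywhere and is dominated by a single
$g\in X$. For $0\le u\le g$,
$$
|u\log u|\le C\big(g^{5/4}+g^{3/4}\big)
\le C\big(g^{5/4}+\langle x\rangle^{3/4}g+\langle x\rangle^{-9/4}\big)\in L^1 .
$$
The function $g(x)g(y)\log|x-y|$ is also integrable, because
$\log_-|\cdot|\in L^5$ and $\log_+|x-y|\le\log(1+|x|)+\log(1+|y|)$. Thus $\F$ is
finite on densities in $X$, and dominated convergence applies.
\end{pf}

\begin{lm}[Monotonicity of $\F$]\label{free}
If $\int|x|\rho_0\dd x<\infty$, then $\F[\rho(t)]$ is finite on $(0,T_*)$ and
non-increasing on $[0,T_*)$.
\end{lm}

\begin{pf}
{\it Step 1: positive times.} Finiteness follows from \eqref{mom} and
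Lemma~\ref{cont}. Let $0<s<t$ and $\beta(r)=r\log r$. On $[s,t]$ the solution is
bounded, hence so is $\|\beta(\rho)\|_2$. Letting $R\to\infty$ in \eqref{cut},
$$
\Big[\int\rho\log\rho\dd x\Big]_s^t
=\int_s^t\!\!\int\Big(\rho^2-\frac{|\nabla\rho|^2}{\rho}\Big)\dd x\dd\tau .
$$
In particular $|\nabla\rho|^2/\rho$ is integrable on $[s,t]\times\R^2$, and
therefore so are $\nabla\rho$ and $J=\nabla\rho-\rho\nabla c$. Since
$\int\rho^2\dd x=\int\nabla\rho\cdot\nabla c\dd x$, the right side equals
$-\int_s^t\!\int\nabla\log\rho\cdot J\dd x\dd\tau$.

Next let $c=G*\rho$ and $\bar c=\frac12(c(s)+c(t))$. The symmetry of $G$ and the
equation $\partial_t\rho=\dv J$ give
$$
\Big[\frac12\int\rho\,c\dd x\Big]_s^t=\int\bar c\,(\rho(t)-\rho(s))\dd x
=-\int_s^t\!\!\int\nabla\bar c\cdot J\dd x\dd\tau .
$$
The integration by parts is legitimate because $|\bar c|\le C\log(2+|x|)$, so that
$\|\bar c\,\nabla\chi_R\|_\infty\to0$. By \eqref{drift}, $\nabla c$ is continuous
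from $[s,t]$ to $L^\infty$. Summing the last identity over fine partitions of
$[s,t]$, we may therefore replace $\nabla\bar c$ by $\nabla c(\tau)$. As
$\F=\int\rho\log\rho\dd x-\frac12\int\rho c\dd x$, subtraction yields
$$
\F[\rho(t)]-\F[\rho(s)]=-\int_s^t\!\!\int\frac{|J|^2}{\rho}\dd x\dd\tau\le0 .
$$

{\it Step 2: the initial time.} We may assume $\F[\rho_0]<\infty$. Let $\rho_n$ be
the mild solution with datum $\rho_{0,n}=\min\{\rho_0,n\}$. Apply Step 1 to
$\rho_n$ and let $s\to0$, using Proposition~\ref{local}(c), \eqref{mom} and
Lemma~\ref{cont}. This gives $\F[\rho_n(t)]\le\F[\rho_{0,n}]$. Now fix a small
$t>0$ and let $n\to\infty$. The left side tends to $\F[\rho(t)]$ by
Proposition~\ref{local}(d), \eqref{mom} and Lemma~\ref{cont}. The right side tends
to $\F[\rho_0]$ by dominated convergence. Step 1 extends the inequality to all
$t<T_*$.
\end{pf}

\section{Proof of the main results}

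\subsection{Existence and regularity}

\begin{pf}[Proof of Theorem~\ref{main}]
Let $\rho$ be the mild solution. Lemma~\ref{entropy} is \eqref{eed}, with
equality, for $T<T_*$. Since $\D\ge0$, we have $\HH[\rho(t)]\le\HH[\rho_0]$. By
Lemma~\ref{tails}, every $\rho(t)$ satisfies \eqref{thick} with a constant $a$
depending only on $\lambda$ and $\HH[\rho_0]$. Theorem~\ref{sup} then gives
$$
\|\rho(t)\|_\infty\le e^{C/a}\max\{1,1/t\}\qquad\text{for }0<t<T_* .
$$
Hence $T_*=\infty$ by Proposition~\ref{local}(b), and $\rho$ is properly
dissipative. Interpolation with the mass gives (i). Item (ii) follows from
Lemma~\ref{entropy} and (i) with $p=3/2$. Item (iii) is Lemma~\ref{free}, which
applies by the moment bound in Lemma~\ref{tails}.
\end{pf}

\subsection{Convergence for large times}

\begin{pf}[Proof of Theorem~\ref{basin}]
By \eqref{eed} and Lemma~\ref{tails}, $\int|x|^{3/2}\rho(t)\dd x$ is bounded. By
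Section 2.1 the center of mass is $x_0$ at all times. Let $t_n\to\infty$ be
arbitrary, and put
$$
\varepsilon_n=\Big(\frac1n+\int_{t_n-1}^\infty\D[\rho(t)]\dd t\Big)^{1/2}.
$$
Then $\varepsilon_n\to0$ by \eqref{eed}, and for large $n$ there is
$s_n\in[t_n-\varepsilon_n,t_n]$ with $\D[\rho(s_n)]\le\varepsilon_n$.

The densities $\rho(s_n)$ are bounded in $L^1\cap L^2$, so the definition of $\D$
shows that $\nabla\rho(s_n)^{1/4}$ is bounded in $L^2$. By Rellich's theorem,
along a subsequence, $\rho(s_n)\to\sigma$ almost everywhere and
$\nabla\rho(s_n)^{1/4}\to\nabla\sigma^{1/4}$ weakly in $L^2$. The $L^2$ bound and
the moment bound imply that $\rho(s_n)\to\sigma$ in $L^1(\langle x\rangle\dd x)$
and in $L^{3/2}$. So $\sigma$ has mass $8\pi$ and center of mass $x_0$, and
$\D[\sigma]\le\liminf\D[\rho(s_n)]=0$. By Lemma~\ref{gns},
$\sigma=\varrho_\mu(\cdot-x_0)$ for some $\mu>0$. Fatou's lemma gives
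$\HH[\sigma]<\infty$. Since
$$
\lim_{|x|\to\infty}|x|^2\big(\sqrt\sigma-\sqrt{\vr}\big)^2V
=\sqrt{8/\lambda}\,\big(\sqrt\mu-\sqrt\lambda\big)^2 ,
$$
this forces $\mu=\lambda$.

It remains to pass from $s_n$ to $t_n$. For $t\ge1$ the norm
$\|\rho\nabla c\|_1\le C\|\rho\|_{4/3}^2$ is bounded, so \eqref{duh} with $p=1$
gives, along the subsequence,
$$
\|\rho(t_n)-\sigma\|_1\le C\sqrt{\varepsilon_n}+\|\rho(s_n)-\sigma\|_1
+\|e^{(t_n-s_n)\Delta}\sigma-\sigma\|_1\longrightarrow0 .
$$
As the sequence $t_n$ was arbitrary, $\rho(t)\to\vr(\cdot-x_0)$ in $L^1$. Finally
$\F[\rho(t)]\to\F[\vr]$, by Lemma~\ref{cont} and the translation invariance
of $\F$.
\end{pf}

\section*{Appendix: proof of Proposition~\ref{local}}

We follow Kato's method for the vorticity equation \cite{Kato}. Set
$$
[u]_T=\sup_{0<t\le T}\big(t^{1/4}\|u(t)\|_{4/3}+t\|u(t)\|_\infty\big),\qquad
B(u,v)(t)=-\int_0^t\dv e^{(t-s)\Delta}(u\,\nabla G*v)(s)\dd s .
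$$
By \eqref{drift}, the field $w=u\,\nabla G*v$ satisfies
$s^{1/2}\|w(s)\|_1+s^{5/4}\|w(s)\|_4\le C[u]_T[v]_T$. We use the heat kernel bound
$\|\dv e^{t\Delta}w\|_q\le Ct^{-1/2-1/p+1/q}\|w\|_p$ for $q=1,\frac43,\infty$. We
take $p=1$, except when $q=\infty$ and $s>t/2$, where we take $p=4$. The result is
\begin{equation}\label{bil}
[B(u,v)]_T+\sup_{0<t\le T}\|B(u,v)(t)\|_1\le C[u]_T[v]_T .\tag{A.1}
\end{equation}
So there is a universal $\eta>0$ with the following property. If
$[e^{t\Delta}\rho_0]_T\le\eta$, then $u\mapsto e^{t\Delta}\rho_0+B(u,u)$ is a
contraction with constant $1/2$ of the ball $[u]_T\le2\eta$. Its fixed point
$\rho$ is a Lipschitz function of $e^{t\Delta}\rho_0$ in the norm $[\cdot]_T$, and
$[\rho]_{T'}\le2[e^{t\Delta}\rho_0]_{T'}$ for all $T'\le T$. Moreover
\begin{equation}\label{lin}
[e^{t\Delta}\rho_0]_T\le C\min\big\{\|\rho_0\|_1,\ T^{1/4}\|\rho_0\|_{4/3}\big\}.\tag{A.2}
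\end{equation}
By density, $[e^{t\Delta}\rho_0]_T\to0$ as $T\to0$ for every $\rho_0\in L^1$.
Hence $\rho$ exists for a short time, and $[\rho]_T\to0$ as $T\to0$. It is
continuous in $L^1$: at $t=0$ by \eqref{bil}, and at later times by the integral
equation. Items (c) and (d) follow from \eqref{bil}, \eqref{lin} and the two
properties of the fixed point. Restarting the construction extends $\rho$ to a
maximal interval $[0,T_*)$. By \eqref{lin} the length of each step is bounded
below in terms of the $L^{4/3}$ norm, so this norm blows up if $T_*<\infty$.

The integral equation shows that $\int\rho\dd x$ is constant. On compact
subintervals of $(0,T_*)$ both $\rho$ and $\nabla c$ are bounded, and interior
regularity for \eqref{pks} and for $-\Delta c=\rho$ makes $\rho$ a classical
solution. Its negative part satisfies
$\partial_t\rho_-\le\Delta\rho_--\dv(\rho_-\nabla c)$ in distributions. Testing
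with $\chi_R$ and letting $R\to\infty$ gives
$\|\rho_-(t)\|_1\le\|\rho_-(s)\|_1$ for $0<s<t$, and the right side tends to zero
with $s$. Thus $\rho\ge0$, and $\rho>0$ by the strong maximum principle. This
proves (a), and (b) follows from
$\|\rho\|_{4/3}\le\|\rho_0\|_1^{3/4}\|\rho\|_\infty^{1/4}$. Finally, \eqref{weak}
holds for $s>0$ by integration by parts and symmetrization, and for $s=0$ by
continuity in $L^1$. \hfill$\blacksquare$

\end{document}
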